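\documentclass{amsart}
\usepackage{amssymb}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title[Harnack inequalities via Killing fields]{Harnack inequalities for hypersurface flows on the sphere via Killing fields}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Fully nonlinear curvature flows, Harnack estimates, Killing fields}

\begin{abstract}
We give a short proof of the Harnack inequalities of Bryan, Ivaki and Scheuer for flows on the sphere by powers $0<p\leq 1$ of a convex curvature function, including their stronger estimates for powers of the mean curvature. The evolution of the Harnack quadratic is read off in a rotating frame in which the hypersurface is momentarily at rest at a given point.
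\end{abstract}

\maketitle

\section{Introduction}

Let $M^n$ be a closed manifold and let $M_c$ be Euclidean space ($c=0$) or the round sphere of curvature $c>0$, of dimension $n+1$. We study smooth families of embeddings $x\colon M\times[0,T)\to M_c$ satisfying
\begin{equation}\label{flow}
\partial_t x=-F\nu,\qquad F=f^p,\qquad 0<p\leq 1,
\end{equation}
where $f$ is a smooth symmetric function of the principal curvatures, defined on the positive cone $\Gamma_+$. The hypersurfaces are assumed strictly convex: the second fundamental form $(h_{ij})$ is positive definite. Its inverse is denoted by $(b^{ij})$, and the Harnack quadratic is
\[
Q=\partial_tF-b^{ij}\nabla_iF\nabla_jF.
\]
Our purpose is to give a simple proof of the following theorem of Bryan, Ivaki and Scheuer \cite[Theorem 1]{BIS}.

\begin{theorem}\label{thm:main}
Suppose $f$ is strictly monotone, $1$-homogeneous and convex. Every strictly convex solution of \eqref{flow} in $M_c$, $c\geq0$, satisfies, for $t>0$,
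\begin{equation}\label{H1}
Q+\frac{pF}{(p+1)t}>0.
\end{equation}
If $f=H$ is the mean curvature, then moreover
\begin{align}
Q-\frac{cp}{2p-1}H^{2p-1}+\frac{pH^p}{(p+1)t}&>0
&&\text{if }\tfrac12+\tfrac1{2n}<p<1,\label{H2}\\
Q-cnpH^{2p-1}+\frac{pH^p}{(p+1)t}&>0
&&\text{if }0<p\leq\tfrac12+\tfrac1{2n}\text{ or }p=1.\label{H3}
\end{align}
\end{theorem}

In Euclidean space such estimates are due to Hamilton \cite{Ham}, Chow \cite{Chow} and Andrews \cite{And94}. Short proofs are known there, based on the Gauss map \cite{And94} or on convexity in space-time \cite{BL,HT}, and they use the linear structure of $\R^{n+1}$. On the sphere, the first results concerned curves \cite{BLo} and the mean curvature flow \cite{BI}. The proof of Theorem~\ref{thm:main} in \cite{BIS} evolves the constituents of $Q$ one at a time, with the help of the parabolic equation for $b^{ij}$ and several commutator formulas. The same authors later \cite{BIS2} found a more efficient route: they reparametrize the flow so that its velocity is
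\begin{equation}\label{X}
X=-F\nu-V,\qquad V^i=b^{ij}\nabla_jF,
\end{equation}
which turns $Q$ into a time derivative. That method works in general ambient spaces and was developed further in \cite{BKS}. It involves two auxiliary connections and derivatives of curvature functions in non-self-adjoint directions. The theorems stated in \cite{BIS2,BKS} do not include \eqref{H2} and \eqref{H3} for $p<1$.

The proof given here uses the symmetry of $M_c$ instead. Fix a point of space-time, and extend the value of $X$ at that point to a Killing field $K$. Seen from the frame moving with $K$, the hypersurface has inward speed $\phi=F+\ip{K}{\nu}$. This function solves the linearized flow equation, and both $\phi$ and $\nabla\phi$ vanish at the chosen point. Hence, when the linearized equation is differentiated in time in this frame, its lower order coefficients contribute nothing there. The time derivative of $\phi$ differs from $Q$ by a square and by a bilinear expression in $x$ and $\nu$. The evolution of $Q$ therefore consists of three terms, each found in a few lines.

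We need only the Gauss--Weingarten formulas, the Codazzi equation and first variation formulas. The Ricci and Simons identities are not used, nor are the evolution equations of $b^{ij}$, of $\nabla F$ and of the connection. A single application of the maximum principle gives all three strict inequalities.

Several ingredients are borrowed. The vector \eqref{X} comes from \cite{And94,BIS2}. Comparing $Q$ with a quadratic expression in a freely chosen vector field, modelled on translating solitons, is Hamilton's idea \cite{Ham}. It is classical that Killing fields give solutions of the linearized equation. Identities equivalent to Proposition~\ref{prop:Q} appear in \cite{BIS,BIS2}, as do the algebraic estimates \eqref{alg1} and \eqref{alg2}. Our contribution is the derivation of that identity, together with a uniform treatment of the three cases.

Section~\ref{sec:prelim} fixes notation and Section~\ref{sec:basic} records the first variation formulas. The evolution of $Q$ is derived in Section~\ref{sec:main}, and Theorem~\ref{thm:main} is proved in Section~\ref{sec:harnack}.

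\section{Preliminaries}\label{sec:prelim}

We take $M_0=\R^{n+1}$ and $M_c=\{y\in\R^{n+2}:c|y|^2=1\}$ for $c>0$, and regard $x$ and $\nu$ as vector-valued functions. Write $x_i=\partial_ix$, and identify a tangent vector $Y$ with $Y^ix_i$. Indices are raised and lowered with the induced metric $g$, whose connection is $\nabla$, and $(h^2)_{ij}=h_i^kh_{kj}$. The Gauss--Weingarten formulas and the Codazzi equation are
\begin{equation}\label{GW}
\nabla_i\nabla_jx=-h_{ij}\nu-cg_{ij}x,\qquad
\partial_i\nu=h_i^kx_k,\qquad
\nabla_ih_{jk}=\nabla_kh_{ij}.
\end{equation}

We use the following standard facts on curvature functions; see \cite{And07} or \cite[Chapter 2]{Ger}. The speed $F$ is a smooth function of the matrices $(g_{ij})$ and $(h_{ij})$. Let $F^{ij}$ and $F^{ij,kl}$ be its first and second derivatives with respect to $h$. Then $\nabla_kF=F^{ij}\nabla_kh_{ij}$ and $\partial_tF=F^i_j\partial_th_i^j$. In an orthonormal frame of principal directions, $(F^{ij})$ is diagonal with entries $\partial F/\partial\kappa_i>0$. Euler's relation gives $f>0$ and $F^{ij}h_{ij}=pF$. In particular,
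\begin{equation}\label{euler}
0<F^{ii}\kappa_i\leq pF\qquad\text{for each }i.
\end{equation}
Finally, a convex symmetric function of the eigenvalues of a symmetric matrix is a convex function of the matrix, so $f^{ij,kl}\geq0$ as a quadratic form.

The linearization of the flow is the operator
\[
L=\partial_t-\Box-P,\qquad\text{where}\quad
\Box=F^{ij}\nabla_i\nabla_j,\quad P=F^{ij}(h^2)_{ij}+\sigma,\quad \sigma=cF^{ij}g_{ij}.
\]

\section{Basic evolution equations}\label{sec:basic}

The two lemmas of this section are standard; we include their proofs.

\begin{lemma}\label{lem:var}
If a family of hypersurfaces of $M_c$ moves by $\partial_tx=-u\nu$, with any smooth function $u$, then
\[
\partial_tg_{ij}=-2uh_{ij},\qquad
\partial_t\nu=\nabla u+cux,\qquad
\partial_th_i^j=\nabla_i\nabla^ju+u\big((h^2)_i^j+c\delta_i^j\big).
\]
\end{lemma}

\begin{proof}
For the first two formulas, differentiate $g_{ij}=\ip{x_i}{x_j}$, $|\nu|^2=1$, $\ip{\nu}{x_i}=0$ and $c\ip{\nu}{x}=0$ in time. For the third, differentiate $\partial_i\nu=h_i^kx_k$ in time and take the tangential part.
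\end{proof}

From now on $x$ is a solution as in Theorem~\ref{thm:main}.

\begin{lemma}\label{lem:L}
We have $LF=0$, and $L\nu=0$ if $c=0$. For every constant matrix $S$,
\begin{equation}\label{LS}
L\ip{Sx}{\nu}=(p-1)F\ip{S\nu}{\nu}+c(p+1)F\ip{Sx}{x}-2F^{ij}h_j^k\ip{Sx_i}{x_k}.
\end{equation}
\end{lemma}

\begin{proof}
Lemma~\ref{lem:var} with $u=F$ gives $\partial_tF=\Box F+PF$. By \eqref{GW},
\[
\Box x=-pF\nu-\sigma x,\qquad \Box\nu=\nabla F-(P-\sigma)\nu-cpFx.
\]
Hence
\[
(\partial_t-\Box)x=\sigma x+(p-1)F\nu,\qquad
(\partial_t-\Box)\nu=(P-\sigma)\nu+c(p+1)Fx.
\]
The second equation says $L\nu=0$ when $c=0$, and the product rule gives \eqref{LS}.
\end{proof}

\section{Main evolution equations}\label{sec:main}

Let $K(y)=Ay+v$ be an infinitesimal rotation if $c>0$ ($A$ skew-symmetric, $v=0$), or a translation if $c=0$ ($A=0$). We evaluate $K$ along $x$, write $K^\top=K^ix_i$ for its tangential part, and put
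\[
\phi=F+\ip{K}{\nu},\qquad D=\partial_t+K^i\partial_i.
\]
Since $F^{ij}h_j^k$ is symmetric in $i$ and $k$, the right side of \eqref{LS} vanishes for $S=A$. Thus Lemma~\ref{lem:L} gives
\begin{equation}\label{Lphi}
L\phi=0.
\end{equation}
The next lemma is the key step.

\begin{lemma}\label{lem:rest}
At any point $(\xi_0,t_0)$ where $\phi=0$ and $\nabla\phi=0$,
\[
L(D\phi)=F^{ij,kl}\,\nabla_i\nabla_j\phi\,\nabla_k\nabla_l\phi.
\]
\end{lemma}

\begin{proof}
Let $I_s$ be the isometries of $M_c$ generated by $K$, and let $\theta_t$ be the flow of $K^\top$ on $M$ with $\theta_{t_0}=\operatorname{id}$. The embeddings $\tilde x(\xi,t)=I_{t_0-t}\big(x(\theta_t(\xi),t)\big)$ have fundamental forms $\theta_t^*g$ and $\theta_t^*h$, and velocity
\[
\partial_t\tilde x=(I_{t_0-t})_*\big({-K}+K^\top-F\nu\big)=-(\theta_t^*\phi)\,\tilde\nu.
\]
Use coordinates on $M$ that are transported by $\theta_t$. In them $D$ is the coordinate derivative in time, so it commutes with each $\partial_i$. Lemma~\ref{lem:var}, applied to $\tilde x$, shows that at $(\xi_0,t_0)$
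\[
Dg_{ij}=0,\qquad Dh_{ij}=\nabla_i\nabla_j\phi,\qquad\text{and so}\qquad DF^{ij}=F^{ij,kl}\nabla_k\nabla_l\phi.
\]
In these coordinates $L=D-F^{ij}\partial_i\partial_j-B^k\partial_k-P$ for some smooth functions $B^k$. Applying $D$ to \eqref{Lphi} gives
\[
L(D\phi)=(DF^{ij})\,\partial_i\partial_j\phi+(DB^k)\,\partial_k\phi+(DP)\,\phi.
\]
At $(\xi_0,t_0)$ the last two terms vanish and $\partial_i\partial_j\phi=\nabla_i\nabla_j\phi$.
\end{proof}

\begin{proposition}\label{prop:Q}
At each point of $M\times(0,T)$ there is a symmetric tensor $\zeta$ with $F^{ij}\zeta_{ij}=Q$ such that
\[
LQ=F^{ij,kl}\zeta_{ij}\zeta_{kl}+2F^{ij}b^{kl}\eta_{ik}\eta_{jl}+cR,
\]
where $\eta=\zeta-cFg$ and, with $V$ as in \eqref{X},
\[
R=2pF^3+(p+1)F|V|^2-2F^{ij}h_j^kV_iV_k.
\]
\end{proposition}

\begin{proof}
We first express $Q$ through $D\phi$, for arbitrary $K$ as above. Put $Z_i=\nabla_iF+h_{ij}K^j$. Since $\ip{A\nu}{\nu}=0$ and $c\ip{K}{x}=0$,
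\begin{equation}\label{dphi}
\partial_t\phi=\partial_tF+K^i\nabla_iF,\qquad
\nabla_i\phi=Z_i+\ip{Ax_i}{\nu}.
\end{equation}
Also $\ip{AK^\top}{\nu}=\ip{AK}{\nu}=\ip{A^2x}{\nu}$. Therefore
\[
D\phi=\partial_tF+2K^i\nabla_iF+h_{ij}K^iK^j+\ip{A^2x}{\nu},
\]
and completing the square gives, on all of $M\times[0,T)$,
\begin{equation}\label{split}
Q=D\phi-b^{kl}Z_kZ_l-\ip{A^2x}{\nu}.
\end{equation}

Now fix a point $(\xi_0,t_0)$, and let $x_0$ and $X_0$ be the values there of $x$ and $X=-F\nu-V$. If $c=0$, choose $K\equiv X_0$. If $c>0$, choose the rotation
\[
Ay=c\big(\ip{y}{x_0}X_0-\ip{y}{X_0}x_0\big).
\]
In both cases we have, at $(\xi_0,t_0)$,
\begin{equation}\label{A}
K=X,\qquad cAx=cX,\qquad A\nu=cFx,\qquad Ax_i=cV_ix.
\end{equation}
All remaining formulas are evaluated at this point. Note that the vector $cx$ is orthogonal to $\nu$ and to the $x_i$, and that $|cx|^2=c$.

From \eqref{dphi} and \eqref{A} we obtain
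\[
\phi=0,\qquad Z=0,\qquad \nabla\phi=0,\qquad \partial_t\phi=Q.
\]
Set $\zeta_{ij}=\nabla_i\nabla_j\phi$. Then \eqref{Lphi} reads $F^{ij}\zeta_{ij}=Q$. Differentiating the second identity of \eqref{dphi} with the help of \eqref{GW} yields
\[
\zeta_{ij}=\nabla_jZ_i-cg_{ij}\ip{Ax}{\nu}+h_j^k\ip{Ax_i}{x_k}=\nabla_jZ_i+cFg_{ij},
\]
that is, $\nabla Z=\eta$.

It remains to apply $L$ to the three terms in \eqref{split}. We use, in turn, Lemma~\ref{lem:rest}, the vanishing of $Z$, and \eqref{LS} with $S=A^2$:
\begin{align*}
L(D\phi)&=F^{ij,kl}\zeta_{ij}\zeta_{kl},\\
-L(b^{kl}Z_kZ_l)&=2F^{ij}b^{kl}\eta_{ik}\eta_{jl},\\
-L\ip{A^2x}{\nu}&=(p-1)F|A\nu|^2+c(p+1)F|Ax|^2-2F^{ij}h_j^k\ip{Ax_i}{Ax_k}.
\end{align*}
By \eqref{A} and $|X|^2=F^2+|V|^2$, the last expression equals $cR$.
\end{proof}

\section{Harnack inequalities}\label{sec:harnack}

The three estimates of Theorem~\ref{thm:main} are instances of one statement. We write $\kappa_{\max}$ for the largest principal curvature.

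\begin{theorem}\label{thm:lambda}
Let $f$ and $x$ be as in Theorem~\ref{thm:main}. Let $\lambda\geq0$ be a constant such that, along the flow,
\begin{enumerate}
\item[(i)] $\lambda\leq p\sum_i\partial f/\partial\kappa_i$, and
\item[(ii)] $(2p-1)\lambda\kappa_{\max}\leq pf$ in case $p<1$.
\end{enumerate}
Then for $t>0$,
\[
Q-c\lambda f^{2p-1}+\frac{pF}{(p+1)t}>0.
\]
\end{theorem}

\begin{proof}
We estimate the three terms of Proposition~\ref{prop:Q} in an orthonormal frame of principal directions. Since $F=f^p$ and $f$ is convex,
\begin{equation}\label{alg1}
F^{ij,kl}\zeta_{ij}\zeta_{kl}\geq\frac{p-1}{pF}\big(F^{ij}\zeta_{ij}\big)^2=-\frac{(1-p)Q^2}{pF}.
\end{equation}
Dropping the off-diagonal entries of $\eta$ and using the Cauchy--Schwarz inequality,
\begin{equation}\label{alg2}
F^{ij}b^{kl}\eta_{ik}\eta_{jl}\geq\sum_i\frac{F^{ii}\eta_{ii}^2}{\kappa_i}
\geq\frac{\big(\sum_iF^{ii}\eta_{ii}\big)^2}{\sum_iF^{ii}\kappa_i}=\frac{(Q-\sigma F)^2}{pF}.
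\end{equation}
By \eqref{euler}, $R\geq(1-p)F|V|^2$. Altogether,
\begin{equation}\label{LQ}
LQ\geq\frac{2(Q-\sigma F)^2-(1-p)Q^2}{pF}+c(1-p)F|V|^2.
\end{equation}

Next let $G=c\lambda f^{2p-1}=c\lambda F^r$, where $r=(2p-1)/p$. From $LF=0$ and the chain rule,
\[
-LG=\frac{1-p}{p}\Big(PG-\frac{cr\lambda}{f}\,F^{ij}\nabla_iF\nabla_jF\Big).
\]
Condition (i) gives $0\leq G\leq\sigma F\leq PF$. If $p<1$, condition (ii) gives $r\lambda/f\leq1/\kappa_{\max}$, while by \eqref{euler}
\[
0\leq F^{ij}\nabla_iF\nabla_jF=\sum_iF^{ii}\kappa_i^2V_i^2\leq pF\kappa_{\max}|V|^2.
\]
Hence, for $p<1$ and trivially also for $p=1$,
\begin{equation}\label{LG}
-LG\geq\frac{(1-p)G^2}{pF}-c(1-p)F|V|^2.
\end{equation}

Put $\chi=Q-G$. Where $\chi\leq0$ we have $Q-\sigma F\leq\chi\leq0$ and $Q^2-G^2=\chi^2+2\chi G\leq\chi^2$. Adding \eqref{LQ} and \eqref{LG}, we conclude that
\begin{equation}\label{riccati}
L\chi\geq\frac{2\chi^2-(1-p)\chi^2}{pF}=\frac{p+1}{p}\,\frac{\chi^2}{F}\qquad\text{wherever }\chi\leq0.
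\end{equation}

Since $M$ is compact, there is an $\varepsilon>0$ with $\chi+F/\varepsilon>0$ at $t=0$. For $0<a<(p+1)/p$ consider
\[
w=\chi+\frac{F}{\varepsilon+at}.
\]
Suppose that $w$ vanishes somewhere. At a zero with least time we have $\partial_tw\leq0$ and $\Box w\geq0$, so $Lw\leq0$. But there $\chi=-F/(\varepsilon+at)<0$, so \eqref{riccati} and $LF=0$ give
\[
Lw=L\chi-\frac{aF}{(\varepsilon+at)^2}\geq\Big(\frac{p+1}{p}-a\Big)\frac{\chi^2}{F}>0.
\]
This contradiction shows that $w>0$. Letting $a\uparrow(p+1)/p$ with $\varepsilon$ fixed, we obtain
\[
\chi\geq-\frac{pF}{p\varepsilon+(p+1)t}>-\frac{pF}{(p+1)t}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The choice $\lambda=0$ gives \eqref{H1}. Let $f=H$. Then (i) reads $\lambda\leq np$, and since $\kappa_{\max}\leq H$, condition (ii) holds if $p=1$ or $(2p-1)\lambda\leq p$. If $p=1$ or $n(2p-1)\leq1$, we may therefore take $\lambda=np$, which gives \eqref{H3}. If $n(2p-1)>1$, we may take $\lambda=p/(2p-1)<np$, which gives \eqref{H2}.
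\end{proof}

\begin{remark}
Theorem~\ref{thm:lambda} improves \eqref{H1} on the sphere for every admissible $f$. Let $\mu=\inf_{\Gamma_+}f/\kappa_{\max}$. Convexity and symmetry give $f\geq f(1,\dots,1)H/n$, so $\mu>0$. The constant $\lambda=p\mu$ satisfies (i) by Euler's relation and (ii) because $2p-1\leq1$. Thus
\[
Q-cp\mu f^{2p-1}+\frac{pF}{(p+1)t}>0.
\]
For $p=1$ this estimate was obtained, in non-strict form, by Bryan, Kr\"oner and Scheuer \cite{BKS}.
\end{remark}

\end{document}
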